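# Pathwise local equilibrium and the law of the entropy anomaly for slow–fast diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Jia and Jin stated that thermodynamic functionals of a slow–fast diffusion converge under second-order averaging, and that the anomalous part of the limit gives an exponential martingale. For time-reversed functionals, such as total entropy production, their theorem rests on a confinement hypothesis that can never hold. We prove the convergence without that hypothesis, allowing degenerate noise, drifts unbounded in the fast variable, and irreversible fast dynamics. We identify the law of the anomaly given the whole slow path. We also obtain the initial-layer contribution, the fluctuation theorem for the full limit, and convergence of all moments. The main tool is a local limit theorem that holds uniformly along trajectories, from any initial law. The results apply to the small-mass limit of the Langevin equation.

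## 1. Introduction

Let $Z^\epsilon=(X^\epsilon,Y^\epsilon)\in\mathbb R^m\times\mathbb R^n$ solve

$$dX^\epsilon=(b+\epsilon^{-1}f)\,dt+\sigma\,dW,\qquad dY^\epsilon=(\epsilon^{-1}g+\epsilon^{-2}c)\,dt+\epsilon^{-1}\eta\,dW,\tag{1}$$

with coefficients depending on $(x,y,t)$. A *thermodynamic functional* $G^\epsilon_t$ is the log-likelihood ratio of $Z^\epsilon$ against a comparison diffusion (forward case) or against the time reversal of one (backward case). Total entropy production is a backward functional. Backward functionals contain the term $-\log p^\epsilon(Z^\epsilon_t,t)$, where $p^\epsilon$ is the density of $Z^\epsilon_t$. Weak convergence of $Z^\epsilon_t$ does not control this term.

### Previous results

* Celani, Bo, Eichhorn and Aurell [2] found the entropy anomaly of the small-mass limit by formal expansions. Bo and Celani [3] extended these expansions to other multiscale systems. Kawaguchi and Nakayama [4] gave an integral fluctuation theorem for hidden entropy production.
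* Birrell [5] proved convergence, with a rate, of the *expected* entropy produced *in the environment* by Langevin dynamics. His passage to total entropy production is explicitly formal.
* Xie and Zhang [6] proved quantitative, uniform-in-time convergence of the joint law of $Z^\epsilon_t$ against Hölder test functions, under weak regularity assumptions. Their asymptotics of the Gibbs–Shannon entropy are explicitly formal. Expansions of densities are available on compact state spaces [8].
* Ge, Jia and Jin [1] treat general functionals, for bounded coefficients and an invertible diffusion matrix. They obtain $G^\epsilon\Rightarrow G^{(1)}+G^{(2)}$, where $G^{(1)}$ is the functional of the averaged process and $e^{-G^{(2)}}$ is a martingale. In the backward case they require reversible fast dynamics and a start before time $0$. They also remark that the full limit may fail the integral fluctuation theorem.

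The backward theorem of [1] further assumes that, for every $\delta>0$, some compact set $\mathcal K\subset\mathbb R^{m+n}$ has exit times satisfying $\mathbb P(\inf_\epsilon\tau^\epsilon_{\mathcal K}\ge T)\ge1-\delta$. No system considered there satisfies this.

**Proposition 1.** *If the coefficients are continuous and $\eta\eta^\top$ is uniformly positive definite, then $\mathbb P(\tau^\epsilon_{\mathcal K}\ge T)=O(\epsilon^2)$ for every compact $\mathcal K$.*

*Proof.* For large $\lambda$, the generator of (1) applied to $e^{\lambda y_1}$ is at least $C^{-1}\epsilon^{-2}$ on $\mathcal K\times[0,T]$, for all $\epsilon\le1$. Dynkin's formula gives $\mathbb E(\tau^\epsilon_{\mathcal K}\wedge T)=O(\epsilon^2)$. ∎

### What is new

Theorem A is a local limit theorem, in total variation and along trajectories, from an arbitrary initial law. Theorem B uses it to prove the backward limit theorem without confinement, fast reversibility, invertible noise or bounded drifts. It also gives the conditional law of the anomaly and covers a start at time $0$. Corollary C shows that the full limit does satisfy the fluctuation theorem, and that moments converge. Corollary D proves the prediction of [2] for total entropy production, as a process and in mean.

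We assume a recurrence condition and uniform nondegeneracy of the averaged diffusion. Neither is listed in [1]. However, [1] inverts the averaged diffusion matrix and uses the Poisson theory of [7], which needs a weaker recurrence condition.

## 2. Statements

Fix $t_0\le0<T$. The process starts at time $t_0$ from a law $\mu$ independent of $\epsilon$. Write $\langle y\rangle=(1+|y|^2)^{1/2}$, and let $\|\cdot\|$ be the total variation norm, equal to the $L^1$ norm for densities.

Let $\mathcal P$ be the class of smooth functions on $\mathbb R^m\times\mathbb R^n\times[t_0,T]$ for which each derivative, including order zero, is bounded by some $C\langle y\rangle^k$.

Put $a=\sigma\sigma^\top$, $h=\sigma\eta^\top$ and $\alpha=\eta\eta^\top$. The generator of (1) is $L^\epsilon=\epsilon^{-2}L_0+\epsilon^{-1}L_1+L_2$, where

$$L_0=c\cdot\nabla_y+\tfrac12\alpha:\nabla_y^2,\quad L_1=f\cdot\nabla_x+g\cdot\nabla_y+h:\nabla_x\nabla_y,\quad L_2=b\cdot\nabla_x+\tfrac12a:\nabla_x^2 .$$

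**(A1)** The coefficients lie in $\mathcal P$. The matrix $\alpha$ is bounded and uniformly positive definite. For some $\lambda_0,\epsilon_0>0$, we have $y\cdot(c+\epsilon g)\le C-\lambda_0|y|$ whenever $0\le\epsilon\le\epsilon_0$.

For frozen $(x,t)$, the operator $L_0$ then has a unique invariant density $\rho(x,\cdot,t)>0$. Let $\Pi\psi=\int\psi\rho\,dy$. Let $R\psi$ be the solution of $-L_0u=\psi-\Pi\psi$, $\Pi u=0$, constructed in Lemma 3. Set

$$\phi=Rf,\qquad \Xi=\sigma+(\nabla_y\phi)\eta,\qquad A=\Pi(\Xi\Xi^\top),\qquad w=\Pi(b+L_1\phi).$$

**(A2)** $\Pi f=0$, and $A$ is uniformly positive definite.

Let $X$ be the diffusion with generator $L=w\cdot\nabla+\frac12A:\nabla^2$, started from the first component of $Z_{t_0}\sim\mu$ and driven by noise independent of $Z_{t_0}$. Let $p(x,t)$ be its density.

**(A3)** The reversed fast drift $c^\dagger=\rho^{-1}\nabla_y\cdot(\alpha\rho)-c$ lies in $\mathcal P$ and satisfies $y\cdot c^\dagger\le C-\lambda_0|y|$.

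**(A4)** For $t>t_0$, $Z^\epsilon_t$ has a density $p^\epsilon(z,t)$ that is jointly continuous in $(z,t)$.

Condition (A3) is automatic for reversible fast dynamics, where $c^\dagger=c$. Condition (A4) holds under ellipticity or the parabolic Hörmander condition.

**Theorem A (local equilibrium).** *Assume (A1)–(A3). Let $\mu$ be arbitrary and $s\in(t_0,T)$. The following hold as $\epsilon\to0$.*

*(a) $\sup_{s\le t\le T}\|\mathrm{Law}(Z^\epsilon_t)-(p\rho)(\cdot,t)\|\to0$.*

*(b) Under (A4),*
$$\sup_{s\le t\le T}\Big|\log\frac{p^\epsilon}{p\rho}(Z^\epsilon_t,t)\Big|\to0\quad\text{in probability.}$$

*(c) Suppose also that $\mu$ has a bounded density and all moments. Then, for each $t>t_0$, the relative entropy of $p^\epsilon$ with respect to $p\rho$ tends to $0$, and the Gibbs–Shannon entropy of $p^\epsilon$ tends to that of $p\rho$.*

A *comparison system* has the form (1), with the same $\sigma,\eta$ and drifts $\tilde b,\tilde f,\tilde g,\tilde c$, and satisfies (A1). Call $\theta$ *admissible* if $\theta=\sigma^\top\theta_1+\eta^\top\theta_2$ with $\theta_1,\theta_2\in\mathcal P$. We assume one of the following for some admissible $\theta$.

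**(F)** $\tilde f=f$, $\ \tilde c=c$, $\ b-\tilde b=\sigma\theta$, $\ g-\tilde g=\eta\theta$.

**(B)**
$$\begin{aligned}f+\tilde f&=\rho^{-1}\nabla_y\cdot(h\rho),& b+\tilde b&=\rho^{-1}\nabla_x\cdot(a\rho)+\sigma\theta,\\ c+\tilde c&=\rho^{-1}\nabla_y\cdot(\alpha\rho),& g+\tilde g&=\rho^{-1}\nabla_x\cdot(h^\top\rho)+\eta\theta.\end{aligned}$$

Condition (B) implies (A3) and $\Pi\tilde f=0$. For $\tilde c=c$, its left column consists of the two compatibility conditions of [1]. If the diffusion matrix of (1) at $\epsilon=1$ is uniformly positive definite, the equations involving $\theta$ impose no restriction. Odd variables are handled by flipping their signs in the comparison system, as in [1].

Let $P^\epsilon_t$ be the law of $Z^\epsilon$ on $[0,t]$. Define $Q^\epsilon_t$ as follows.

* Under (F), it is the law of the comparison system started from $\mathrm{Law}(Z^\epsilon_0)$.
* Under (B), start the comparison system from $\mathrm{Law}(Z^\epsilon_t)$ and evaluate its coefficients at time $t-u$ after elapsed time $u$. Then $Q^\epsilon_t$ is the law of the reversed path.

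Put $G^\epsilon_t=\log(dP^\epsilon_t/dQ^\epsilon_t)(Z^\epsilon)$, using the versions given in Section 4. Define $G^{(1)}_t$ in the same way from the two averaged diffusions. Finally, set

$$f^H=0\ \text{ under (F)},\qquad f^H=\rho^{-1}\big[\nabla_y\cdot(\tilde g\rho)-\nabla_x\cdot(f\rho)\big]\ \text{ under (B)},$$

$$\vartheta=\theta+\eta^\top\nabla_yRf^H,\qquad \kappa(x,t)=\min_{v\in\mathbb R^m}\Pi|\vartheta-\Xi^\top v|^2,\qquad K_t=\int_0^t\kappa(X_u,u)\,du .$$

**Theorem B (law of the limit).** *Assume (A1), (A2) and one of the following.*

1. *(F) holds and $\mu$ is arbitrary. Put $s=0$ and $J=0$.*
2. *(B) and (A4) hold, $t_0<0$, and $\mu$ is arbitrary. Put $s=0$ and $J=0$.*
3. *(B) and (A4) hold, $t_0=0$, and $\mu$ has a positive density. Take any $s\in(0,T)$ and put $J=\log\dfrac{\mu(Z_0)}{p(X_0,0)\rho(Z_0,0)}$.*

*Then $(X^\epsilon,G^\epsilon)\Rightarrow(X,G)$ in $C([t_0,T],\mathbb R^m)\times C([s,T],\mathbb R)$, where*

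$$G_t=J+G^{(1)}_t+G^{(2)}_t,\qquad G^{(2)}_t=\beta(K_t)+\tfrac12K_t,$$

*and $\beta$ is a standard Brownian motion independent of $(Z_{t_0},X)$.*

**Corollary C.** *In the setting of Theorem B, let $t\in[s,T]$.*

*(a) The process $e^{-G^{(2)}}$ is a martingale even conditionally on the entire path $X$. Given $X$, the law $\nu$ of $G^{(2)}_t$ is $N(K_t/2,K_t)$, so $\nu(dr)=e^r\nu(-dr)$. The anomaly $G^{(2)}$ vanishes identically if and only if $\kappa\equiv0$ on $\mathbb R^m\times[0,T]$.*

*(b) $\mathbb Ee^{-G_t}=1$. For $0\le\lambda\le1$,*
$$\mathbb Ee^{-\lambda G^\epsilon_t}\to\mathbb E\exp\big(-\lambda(J+G^{(1)}_t)-\tfrac12\lambda(1-\lambda)K_t\big).$$

*(c) If $\mu$ has a bounded density and all moments, every moment of $G^\epsilon_t$ converges to that of $G_t$.*

Now consider a particle of mass $\epsilon^2$ in $\mathbb R^n$:

$$dX^\epsilon=\epsilon^{-1}Y^\epsilon dt,\qquad dY^\epsilon=\big(\epsilon^{-1}F-\epsilon^{-2}(\gamma+\Omega)Y^\epsilon\big)dt+\epsilon^{-1}(2\Theta\gamma)^{1/2}dW.\tag{2}$$

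The force $F$, temperature $\Theta$, symmetric friction matrix $\gamma$ and antisymmetric magnetic matrix $\Omega$ are $C_b^\infty$ functions of $(x,t)$. Both $\Theta$ and $\gamma$ are uniformly positive. Total entropy production is the backward functional obtained by reversing the protocol, the velocity and $\Omega$.

**Corollary D.** *Theorems A and B and Corollary C apply to (2) and its total entropy production, with*

$$\kappa=\frac{\Pi(j\,Rj)}{2\Theta^4},\qquad j=(\nabla\Theta\cdot y)\big(|y|^2-(n+2)\Theta\big).$$

*In particular, $\kappa>0$ exactly where $\nabla\Theta\ne0$. For scalar friction,*
$$\kappa=(n+2)\,\Theta^{-1}\,\nabla\Theta\cdot(3\gamma I-\Omega)^{-1}\nabla\Theta .$$

For $n=3$ and $\Omega=0$, the mean anomalous rate is $\kappa/2=\frac56|\nabla\Theta|^2/(\gamma\Theta)$, as predicted in [2].

The Gaussian form of the anomaly is anticipated by the formal expansions in [2, 3]. The clock $K$ is an analogue of the entropic time of [11].

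## 3. Moments, Poisson equations and averaging

Assume (A1) throughout. The methods of this section are standard; compare [7].

**Lemma 2.** *The process does not explode. For a start at $z=(x,y)$, we have $\mathbb E_z\langle Y^\epsilon_t\rangle^k\le C_k\langle y\rangle^k$. For $\psi\in\mathcal P$ and $k>2$,*
$$\mathbb E_z\sup_t|\epsilon\psi(Z^\epsilon_t,t)|^k\le C\epsilon^{k-2}\langle y\rangle^{k'}.$$

*Proof.* For small $\delta>0$, the function $\mathcal V=e^{\delta\langle y\rangle}$ satisfies $L^\epsilon\mathcal V\le\epsilon^{-2}(C-\lambda_1\mathcal V)$ with $\lambda_1>0$. Hence $Y^\epsilon$ does not explode, and therefore neither does $X^\epsilon$. Moreover $\mathbb E_z\mathcal V(Y^\epsilon_t)\le C\mathcal V(y)$. Thus $\mathbb P_z(\langle Y^\epsilon_t\rangle>\langle y\rangle+r)\le Ce^{-\delta r}$, which gives the first bound.

For $l\ge2$, the drift of $\langle Y^\epsilon\rangle^l$ is at most $C\epsilon^{-2}$. The Burkholder–Davis–Gundy inequality gives $\mathbb E_z\sup_t\langle Y^\epsilon_t\rangle^l\le C\epsilon^{-2}\langle y\rangle^l$, and the second bound follows. ∎

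**Lemma 3.** *The operators $\Pi$ and $R$ map $\mathcal P$ into $\mathcal P$. Under (A3), $\log\rho\in\mathcal P$.*

*Proof.* The frozen fast process has the Lyapunov function $\mathcal V$. By ellipticity, its time-one density is bounded below on compact sets. Both statements are uniform in $(x,t)$. Harris' theorem [12] then bounds the distance of its law at time $u$ from $\rho$ by $Ce^{\delta\langle y\rangle-\lambda_2u}$, with $\lambda_2>0$.

The first bound of Lemma 2 also holds for the frozen process, at all times. For $|\psi|\le\langle y\rangle^k$, Cauchy–Schwarz gives

$$|e^{uL_0}\psi-\Pi\psi|\le C\langle y\rangle^k\min\big(1,e^{\delta\langle y\rangle-\lambda_2u}\big)^{1/2}.$$

So $R\psi=\int_0^\infty(e^{uL_0}\psi-\Pi\psi)\,du$ solves the Poisson equation and is bounded by $C\langle y\rangle^{k+1}$. Interior Schauder estimates on balls of radius $\langle y\rangle^{-N}$ bound each of its $y$-derivatives polynomially. In this growth class, Dynkin's formula shows that $\Pi L_0u=0$, and that $L_0u=0$ forces $u$ to be constant.

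For dependence on $(x,t)$, put $R^0\psi=R\psi-R\psi|_{y=0}$. Mark a second parameter value by a hat, and set $E=\hat\psi-\psi+(\hat L_0-L_0)R^0\psi$. Subtracting the two Poisson equations gives

$$\hat\Pi\hat\psi-\Pi\psi=\hat\Pi E,\qquad \hat R^0\hat\psi-R^0\psi=\hat R^0E .$$

These identities give first Lipschitz continuity and then differentiability in $(x,t)$, with

$$\partial(\Pi\psi)=\Pi\psi_1,\qquad\partial(R^0\psi)=R^0\psi_1,\qquad\psi_1=\partial\psi+(\partial L_0)R^0\psi .$$

Induction on the number of parameter derivatives shows that $\Pi\psi$ and $R^0\psi$ lie in $\mathcal P$. Hence so does $R\psi=R^0\psi-\Pi R^0\psi$.

Under (A3), $\nabla_y\log\rho=\alpha^{-1}(c+c^\dagger-\nabla_y\cdot\alpha)\in\mathcal P$. Thus $\rho=e^{\psi}/N(x,t)$ with $\psi\in\mathcal P$ and $\psi|_{y=0}=0$. Local boundedness of $\psi$ and uniform tightness of $\rho$ show that $\log N$ is bounded. Fubini's theorem gives $\partial\log N=\Pi\partial\psi\in\mathcal P$. ∎

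**Lemma 4.** *For $\psi\in\mathcal P$, the $L^k(\mathbb P_z)$ norm of $\sup_t|\int_{t_0}^t(\psi-\Pi\psi)(Z^\epsilon_u,u)\,du|$ is at most $C\epsilon\langle y\rangle^{k'}$.*

*Next, let $\bar X^\epsilon=(X^\epsilon,H^\epsilon)$ extend $X^\epsilon$ by one coordinate, started at $0$. Suppose its coefficients $\bar b,\bar f,\bar\sigma$ lie in $\mathcal P$ and $\Pi\bar f=0$. Put $\bar\phi=R\bar f$ and $\bar\Xi=\bar\sigma+(\nabla_y\bar\phi)\eta$. From every starting point $z$, the process $\bar X^\epsilon$ converges weakly to the diffusion with drift $\Pi(\bar b+L_1\bar\phi)$ and covariance $\Pi(\bar\Xi\bar\Xi^\top)$. Moreover,*
$$\mathbb E_z\sup_t|\bar X^\epsilon_t-\bar X^\epsilon_{t_0}|^k\le C\langle y\rangle^{k'}.$$

*Proof.* For the first claim, apply Itô's formula to $\epsilon^2R\psi$ and use Lemma 2.

For the second, apply it to $\bar X^\epsilon+\epsilon\bar\phi$. With the first claim, this gives

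$$\bar X^\epsilon_t-\bar X^\epsilon_{t_0}=\int_{t_0}^t\Pi(\bar b+L_1\bar\phi)\,du+M^\epsilon_t+o(1),\qquad\langle M^\epsilon\rangle_t=\int_{t_0}^t\Pi(\bar\Xi\bar\Xi^\top)\,du+o(1),$$

where $M^\epsilon=\int\bar\Xi\,dW$. The errors tend to zero uniformly in $t$, in every $L^k$, with constants polynomial in $y$. This gives the moment bound. Kolmogorov's criterion for $M^\epsilon$ gives tightness.

Every limit point solves the stated martingale problem. Its coefficients are in $C_b^\infty$, so the covariance has a Lipschitz square root and the problem is well posed. ∎

Under (A3), write $M^\dagger u=\rho^{-1}M^*(\rho u)$ for a differential operator $M$ with Lebesgue adjoint $M^*$. Since $\log\rho\in\mathcal P$, integration by parts in $y$ is valid for functions in $\mathcal P$.

We have $L_0^\dagger=c^\dagger\cdot\nabla_y+\frac12\alpha:\nabla_y^2$, with invariant density $\rho$. Lemma 3 applies to it. Its Poisson solver $R^\dagger$ is the $\rho$-adjoint of $R$.

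The identity $\Pi L_0(\phi\phi^\top)=0$ reads $\Pi(\nabla_y\phi\,\alpha\,\nabla_y\phi^\top)=\Pi(\phi f^\top+f\phi^\top)$. Also $RL_1u=\phi\cdot\nabla u$ for $u=u(x)$. Therefore, on functions of $x$,

$$L=\Pi(L_2+L_1RL_1),\qquad L^*=\Pi(L_2^\dagger+L_1^\dagger R^\dagger L_1^\dagger).\tag{3}$$

The first formula does not need (A3), and it applies equally to the extended system of Lemma 4.

## 4. The likelihood ratios

Under (F), neither process explodes, so Girsanov's theorem with localization gives

$$G^\epsilon_t=H^\epsilon_t:=\int_0^t\theta\cdot dW+\frac12\int_0^t|\theta|^2du.\tag{4}$$

Admissibility ensures that $\int\theta\cdot dW$ is a functional of the path of $Z^\epsilon$.

For (B) we use a weighted form of the classical time-reversal formula (see [9]). We include a proof valid for degenerate noise.

**Lemma 5.** *Let $\mathcal A$ and $\tilde{\mathcal A}$ be diffusion generators with smooth drifts $B,\tilde B$ and a common smooth noise coefficient $\Sigma$. Assume that the $\mathcal A$-diffusion $Z$ does not explode. Suppose that $\rho>0$ and $\theta$ are smooth and satisfy*

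$$B+\tilde B-\rho^{-1}\nabla\cdot(\Sigma\Sigma^\top\rho)=\Sigma\theta.\tag{5}$$

*Put $U=\tilde{\mathcal A}^\dagger1+\partial_t\log\rho$ and $dH=\theta\cdot dW+(\frac12|\theta|^2-U)\,dt$. Then, for nonnegative path functionals $\Phi$ on $[s,t]$,*

$$\int\rho(z,s)\,\mathbb E_{z,s}\big[e^{-(H_t-H_s)}\Phi(Z)\big]\,dz=\int\rho(z,t)\,Q_z(\Phi)\,dz.\tag{6}$$

*Here $Q_z$ is the law of the reversed path of the $\tilde{\mathcal A}$-diffusion, run from $z$ under the reversed protocol and restricted to non-exploding paths.*

*Proof.* Expanding the adjoint and using (5) gives

$$\tilde{\mathcal A}^\dagger+\partial_t\log\rho=\mathcal A-(\Sigma\theta)\cdot\nabla+U.\tag{7}$$

First suppose that $B,\Sigma,\theta$ and $\log\rho$ have compact spatial support. For $\varphi,\psi\in C_c^\infty$, define

$$F_r(z)=\mathbb E_{z,r}\big[e^{-(H_t-H_r)}\psi(Z_t)\big].$$

Let $T_r(z)$ be the expectation of $\varphi$ after running the $\tilde{\mathcal A}$-diffusion from $z$, with protocol time decreasing from $r$ to $s$. Both functions are smooth and compactly supported, by differentiability of stochastic flows. By (7), their Kolmogorov equations are

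$$\partial_rF_r=-(\tilde{\mathcal A}^\dagger+\partial_r\log\rho)F_r,\qquad\partial_rT_r=\tilde{\mathcal A}T_r .$$

Hence $\int\rho F_rT_r\,dz$ is constant in $r$. This is (6) for $\Phi=\varphi(Z_s)\psi(Z_t)$. The Markov property extends it to finitely many times, and so to all $\Phi$.

In general, multiply $B,\Sigma,\theta,\log\rho$ by a cutoff equal to $1$ on a large open ball, and redefine $\tilde B$ by (5). If $\Phi$ is supported on paths that stay in the ball, neither side of (6) changes. Now let the ball grow. ∎

Condition (B) is exactly (5) for system (1), with $\Sigma=\binom{\sigma}{\epsilon^{-1}\eta}$. Here $\tilde L_0^\dagger=L_0$. The first equation of (B) gives $\tilde L_1^\dagger1=-f^H$. Thus

$$dH^\epsilon=\theta\cdot dW+\big(\epsilon^{-1}f^H+\tfrac12|\theta|^2-\tilde L_2^\dagger1-\partial_t\log\rho\big)dt.\tag{8}$$

Since $\Pi f^H=-\nabla_x\cdot\Pi f=0$, Lemma 4 applies to the increments of $H^\epsilon$. We normalize $H^\epsilon_0=0$.

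Put $\Lambda^\epsilon_t=\log(p^\epsilon/\rho)(Z^\epsilon_t,t)$. With respect to the measure $\int\rho(z,0)\,\mathbb P_{z,0}\,dz$, the law $P^\epsilon_t$ has density $e^{\Lambda^\epsilon_0}$. By (6), $Q^\epsilon_t$ has density $e^{\Lambda^\epsilon_t-H^\epsilon_t}$, which is positive $P^\epsilon_t$-almost surely. So $P^\epsilon_t\ll Q^\epsilon_t$, and

$$G^\epsilon_t=\Lambda^\epsilon_0-\Lambda^\epsilon_t+H^\epsilon_t,\qquad\mathbb Ee^{-G^\epsilon_t}\le1.\tag{9}$$

Equality holds if the density at time $0$ is positive. This splitting, and the treatment of $H^\epsilon$ as an extra slow coordinate, come from [1].

## 5. Forgetting the microscopic initial state

Let $P^\epsilon_{s,t}$ denote the transition kernel of (1).

**Lemma 6.** *Assume (A1) and (A2). For $t>t_0$ and all $x_0,v,y_0,y_1$,*
$$\big\|P^\epsilon_{t_0,t}((x_0,y_0),\cdot)-P^\epsilon_{t_0,t}((x_0+\epsilon v,y_1),\cdot)\big\|\to0 .$$

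*Proof.* Use the variables $\xi=(x-x_0)/\epsilon$ and $\tau=(t-t_0)/\epsilon^2$. The coefficients of the rescaled process $\zeta^\epsilon$ converge locally uniformly, with all derivatives, to those of the process $\zeta=(\xi,Y)$ given by

$$d\xi=f(Y)\,d\tau+\sigma(Y)\,dW,\qquad dY=c(Y)\,d\tau+\eta(Y)\,dW.$$

Here $(x,t)$ is frozen at $(x_0,t_0)$. Let $S^\epsilon_\tau$ and $S_\tau$ be the transition kernels of $\zeta^\epsilon$ and $\zeta$. Let $\Gamma_\tau$ be the Malliavin matrix of $\zeta_\tau$.

**Step 1: from every starting point, $\mathbb P(\det\Gamma_\tau=0)\to0$ as $\tau\to\infty$.**

Write $d\zeta=\sum_{j\ge0}V_j\circ dW^j$, with $dW^0=d\tau$. The vector fields $V_j$ depend only on $y$. Let $\Psi_\tau$ be the Jacobian of the flow. Then $\Gamma_\tau=\Psi_\tau C_\tau\Psi_\tau^\top$, where

$$C_\tau=\sum_{j\ge1}\int_0^\tau(\Psi_u^{-1}V_j)(\Psi_u^{-1}V_j)^\top du .$$

The subspaces $\ker C_\tau$ decrease, so they are eventually constant. If the claim fails, there is an integer $k$ for which the event

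$$E=\{\ker C_\tau=\ker C_k\ne\{0\}\text{ for all }\tau\ge k\}$$

has positive probability. Choose an $\mathcal F_k$-measurable unit vector $\lambda$ that lies in $\ker C_k$ whenever this kernel is nontrivial. Let $\lambda_\xi$ be its $\xi$-component.

On $E$, the covector $\lambda^\top\Psi_u^{-1}$ annihilates $V_j(Y_u)$ for all $j\ge1$ and all $u$. Its $\xi$-component is always $\lambda_\xi$, because $\Psi_u$ fixes the $\xi$-directions. Since $\alpha$ is invertible, these facts determine it:

$$\lambda^\top\Psi_u^{-1}=\omega(Y_u),\qquad\omega:=\lambda_\xi^\top(d\xi-h\alpha^{-1}dy).$$

In particular $\lambda_\xi\neq0$.

The semimartingale $\omega(Y_u)\Psi_u$, $u\ge k$, is therefore constant on $E$. Its differential is $\sum_{j\ge0}(\mathrm{Lie}_{V_j}\omega)(Y_u)\Psi_u\circ dW^j$. Its quadratic variation vanishes on $E$, so the integrands with $j\ge1$ vanish there. The corresponding Stratonovich integrals then vanish on $E$, and so does the integrand with $j=0$.

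By recurrence and ellipticity, $\{Y_u:u\ge k\}$ is almost surely dense in $\mathbb R^n$. Hence, for some fixed $\lambda_\xi\ne0$, we have identically

$$\omega(V_j)=0\quad(j\ge1),\qquad\mathrm{Lie}_{V_j}\omega=0\quad(j\ge0).$$

Cartan's formula gives $d\omega(V_j,\cdot)=0$ for $j\ge1$. The form $d\omega$ involves only $y$, and the columns of $\eta$ span $\mathbb R^n$. So $d\omega=0$, and $\omega=d(\lambda_\xi\cdot\xi+\psi(y))$, where $\psi$ and its derivatives grow polynomially.

Cartan's formula for $j=0$ now shows that $\omega(V_0)$ is constant. Applying the generator $V_0+\frac12\sum_{j\ge1}V_j^2$ to $\lambda_\xi\cdot\xi+\psi$, we find that $\lambda_\xi\cdot f+L_0\psi$ is constant. Its $\rho$-mean is zero, so $\psi=\lambda_\xi\cdot\phi+\text{const}$. The equations $\omega(V_j)=0$ then say that $\lambda_\xi^\top\Xi=0$. This contradicts $A>0$.

**Step 2: comparison with the frozen system.** We claim that

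$$\limsup_{\epsilon\to0}\|S^\epsilon_\tau(\zeta_0,\cdot)-S_\tau(\zeta_0,\cdot)\|\le2\,\mathbb P(\det\Gamma_\tau=0),\tag{10}$$

and that the absolutely continuous part of $S_\tau(\zeta_0,\cdot)$ has mass at least $\mathbb P(\det\Gamma_\tau>0)$. The argument is a standard use of Malliavin calculus [13].

Cut off the coefficients outside a large ball. This changes the laws and $\mathbb P(\det\Gamma_\tau=0)$ by an arbitrarily small amount for small $\epsilon$, because $\zeta$ does not explode. We may therefore assume that $\zeta^\epsilon_\tau\to\zeta_\tau$ in all Malliavin–Sobolev spaces.

Let $\chi$ be smooth with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $I^\epsilon=\chi(\det\Gamma^\epsilon_\tau/\delta)\,\chi(\det\Gamma_\tau/\delta)$. Integration by parts gives

$$|\mathbb E[I^\epsilon\nabla\varphi(\zeta^\epsilon_\tau)]|+|\mathbb E[I^\epsilon\nabla\varphi(\zeta_\tau)]|\le C_\delta\sup|\varphi| .$$

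Mollifying at scale $r$ therefore moves each of the two $I^\epsilon$-weighted laws by at most $C_\delta r$ in total variation. In particular, they are absolutely continuous. The two mollified laws differ by at most $Cr^{-1}\mathbb E|\zeta^\epsilon_\tau-\zeta_\tau|$. Finally, $\limsup_\epsilon\mathbb E(1-I^\epsilon)\le\mathbb P(\det\Gamma_\tau\le2\delta)$. Letting $\epsilon$, then $r$, then $\delta$ tend to $0$ proves both claims.

**Step 3: $\|S_\tau(\zeta_0,\cdot)-S_\tau(\zeta_1,\cdot)\|\to0$ as $\tau\to\infty$, for all $\zeta_0,\zeta_1$.**

Fix a large $\tau_0$ and condition on the skeleton $(Y_{k\tau_0})_{k\ge0}$. The successive increments of $\xi$ are then independent. Their laws $\nu_k$ depend only on $(Y_{k\tau_0},Y_{(k+1)\tau_0})$.

By Steps 1 and 2, when $Y_0\sim\rho$ the law $\nu_0$ has a nonzero absolutely continuous part with positive probability. Let $o_k(v)$ be the mass of $\nu_k\wedge\nu_k(\cdot-v)$. Continuity of translations in $L^1$ and Fatou's lemma give $\mathbb E_\rho\,o_0(v)>0$ for all small $v$. By the ergodic theorem, $\sum_ko_k(v)=\infty$ almost surely. This holds from every initial $y$, since $\mathrm{Law}(Y_{\tau_0})\ll\rho$.

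Now use Mineka's coupling [14] for two copies started at $(0,y)$ and $(v,y)$ with the same skeleton. Their $k$-th increments differ by $+v$ or $-v$ with probability $o_k(v)/2$ each, and otherwise agree. The difference of the copies is a time-changed simple symmetric random walk on $v\mathbb Z$ that makes infinitely many steps. It hits $0$, after which we use equal increments.

This proves the claim for equal $y$-components and small $v$. The triangle inequality extends it to all $v$. For different $y$-components, first couple the fast variables at a large time, using their convergence to $\rho$ in total variation. Then apply the case already proved, with dominated convergence.

**Conclusion.** Markov kernels contract total variation. For fixed $\tau$ and small $\epsilon$, the distance in the lemma is thus at most $\|S^\epsilon_\tau((0,y_0),\cdot)-S^\epsilon_\tau((v,y_1),\cdot)\|$. Let $\epsilon\to0$ using (10), and then let $\tau\to\infty$ using Steps 1 and 3. ∎

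## 6. Proof of Theorem A

We use the classical estimates for a uniformly elliptic generator with $C_b^\infty$ coefficients [15]. Over a bounded time lag $u$, its transition density has Gaussian upper and lower bounds. Its derivatives of order $j$ in the terminal variable satisfy the Gaussian upper bound with an extra factor $u^{-j/2}$.

### An approximate solution

Let $p$ be any solution of $\partial_tp=L^*p$ on an interval $[s,T]$ that is bounded in every $W^{j,1}$. Put $\mathcal T=\partial_t+\partial_t\log\rho-L_2^\dagger$, and define

$$u_1=R^\dagger L_1^\dagger p,\qquad u_2=R^\dagger(L_1^\dagger u_1-\mathcal Tp),\qquad q=\rho\,(p+\epsilon u_1+\epsilon^2u_2).$$

Both arguments of $R^\dagger$ have $\rho$-mean zero. Indeed, $\Pi L_1^\dagger p=-\nabla\cdot(p\,\Pi f)=0$. By (3), the second mean is $L^*p-\partial_tp=0$.

The terms of orders $\epsilon^{-2},\epsilon^{-1}$ and $1$ therefore cancel in the forward equation, leaving

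$$N:=\partial_tq-(L^\epsilon)^*q=\rho\,\big[\epsilon(\mathcal Tu_1-L_1^\dagger u_2)+\epsilon^2\mathcal Tu_2\big].$$

Replace time derivatives of $p$ using $\partial_tp=L^*p$. By Lemma 3, $u_j$ is then a combination of $x$-derivatives of $p$ of order at most $j$, with coefficients in $\mathcal P$. So at each time,

$$\|q-\rho p\|\le C\sum_{j=1}^2\epsilon^j\|p\|_{W^{j,1}},\qquad\|N\|\le C\sum_{j=1}^2\epsilon^j\|p\|_{W^{j+2,1}}.\tag{11}$$

Duhamel's formula holds:

$$q(t)=q(s)P^\epsilon_{s,t}+\int_s^tN(u)P^\epsilon_{u,t}\,du.\tag{12}$$

To justify it, first take a compactly supported function in place of $q$. Cut off the coefficients outside a ball containing its support, and pair with a smooth solution of the backward equation. This proves (12) for the cut-off kernels, which converge to $P^\epsilon$ by non-explosion. Then apply the result to $q$ times a cutoff at radius $r$. The commutator term tends to $0$ in $L^1$ as $r\to\infty$, because $\langle y\rangle^k(|q|+|\nabla q|)$ is integrable for every $k$.

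### Part (a)

First let $\mu=\delta_{(x_0,y_0)}$ and fix $t>t_0$. Extend $w$ and $A$ to times before $t_0$ as constants in time. For $M\ge1$, let $p^M$ be the density of the $L$-diffusion started at $x_0$ at time $t_0-M^2\epsilon^2$. For $M\epsilon\le1$,

$$\|p^M(u)\|_{W^{j,1}}\le C(M^2\epsilon^2+u-t_0)^{-j/2}.$$

Applying (11) and (12) on $[t_0,t]$ gives

$$\big\|(\rho p^M)(t_0)P^\epsilon_{t_0,t}-(\rho p^M)(t)\big\|\le C/M .$$

Fix $M$. In the variables $((x-x_0)/\epsilon,y)$, the probability measures $(\rho p^M)(t_0)$ are tight and have locally bounded densities, uniformly in $\epsilon$. Lemma 6 and dominated convergence give

$$\big\|(\rho p^M)(t_0)P^\epsilon_{t_0,t}-\mu P^\epsilon_{t_0,t}\big\|\to0 .$$

Also $p^M(t)\to p(t)$ in $L^1$ as $\epsilon\to0$, by continuity of the transition density and Scheffé's lemma. Letting $M\to\infty$ proves convergence at time $t$. Integrating over the starting point extends this to every $\mu$.

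Now build $q$ from the true density $p$ on $[s,T]$. By convergence at time $s$ and (11),

$$\Delta_\epsilon:=\|q(s)-\mathrm{Law}(Z^\epsilon_s)\|+\int_s^T\|N(u)\|\,du\to0 .$$

By (12), $\|q(t)-\mathrm{Law}(Z^\epsilon_t)\|\le\Delta_\epsilon$ throughout $[s,T]$. With (11), this proves (a).

### Part (b)

We prove the maximal inequality

$$\mathbb P\big(\exists\,t\in[s,T]:\ |q-p^\epsilon|(Z^\epsilon_t,t)>\delta\,p^\epsilon(Z^\epsilon_t,t)\big)\le\Delta_\epsilon/\delta.\tag{13}$$

It is a version, for approximate solutions, of the backward martingale property of density ratios [10].

Take times $t_1<\dots<t_l$ in $[s,T]$. Let $E_i$ be the event that $t_i$ is the *last* of these times at which $|q-p^\epsilon|>\delta p^\epsilon$ along the path. The events $E_i$ are disjoint, and $E_i$ depends only on the path from time $t_i$ onward.

Write $d=q-p^\epsilon$, which also satisfies (12). The probability $\mathbb P_{z,t_i}(E_i)$ is zero unless $|d(z,t_i)|>\delta p^\epsilon(z,t_i)$. Hence, by the Markov property,

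$$\begin{aligned}\delta\,\mathbb P(E_i)&\le\int|d(z,t_i)|\,\mathbb P_{z,t_i}(E_i)\,dz\\&\le\int|d(z,s)|\,\mathbb P_{z,s}(E_i)\,dz+\int_s^{t_i}\!\!\int|N(z,u)|\,\mathbb P_{z,u}(E_i)\,dz\,du .\end{aligned}$$

Sum over $i$, using $\sum_{i:\,t_i\ge u}\mathbb P_{z,u}(E_i)\le1$. Then let the set of times increase to a dense set. By (A4) and continuity of paths, this gives (13).

It remains to compare $q$ with $\rho p$. By Lemma 4, the *slow* path stays in a fixed compact set with probability arbitrarily close to $1$, for small $\epsilon$. For $x$ in that set and $t\in[s,T]$, the density $p$ is bounded below. So

$$|q/(\rho p)-1|\le C\epsilon\langle y\rangle^k\quad\text{for all }y .$$

By Lemma 2, applied conditionally on the starting point, $\epsilon\sup_t\langle Y^\epsilon_t\rangle^k\to0$ in probability. Together with (13), this proves (b).

### Part (c)

We first show that

$$\sup_\epsilon\mathbb E|\Lambda^\epsilon_t|^k<\infty\quad\text{for all }k\text{ and all }t\in[t_0,T].\tag{14}$$

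Let $\pi(x)\propto e^{-|x|}$ be a probability density. Then $\mathbb E[\pi(X^\epsilon_t)e^{-\Lambda^\epsilon_t}]\le\int\pi\rho=1$. So $-\Lambda^\epsilon_t$ is at most $C+|X^\epsilon_t|$ plus a variable with upper tail at most $e^{-r}$.

For the other direction, define comparison drifts by (B) with $\theta=0$. Lemma 5 does not require this auxiliary process to be non-explosive. Apply (6) on $[t_0,t]$ with $\Phi=e^{\Lambda^\epsilon_t}$ to get

$$\mathbb E\exp\big(\Lambda^\epsilon_t-\Lambda^\epsilon_{t_0}-(H^\epsilon_t-H^\epsilon_{t_0})\big)\le1 .$$

So $\Lambda^\epsilon_t$ is at most $\Lambda^\epsilon_{t_0}+H^\epsilon_t-H^\epsilon_{t_0}$ plus a variable with upper tail at most $e^{-r}$. Also $\Lambda^\epsilon_{t_0}\le C\langle Y_{t_0}\rangle^{k'}$, since $\mu$ has a bounded density and $\log\rho\in\mathcal P$. The moment bounds of Lemma 4 now give (14).

For $t>t_0$, the Gaussian bounds give $|\log p(x,t)|\le C(1+|x|^2)$. By (b) and (14), $\Lambda^\epsilon_t-\log p(X^\epsilon_t,t)\to0$ in every $L^k$. Its mean is the relative entropy in (c).

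Finally, $\mathbb E\log(p\rho)(Z^\epsilon_t,t)\to\int p\rho\log(p\rho)$, by (a) and the uniform moment bounds. Adding the two limits proves convergence of the Gibbs–Shannon entropy. ∎

## 7. Proofs of Theorem B and Corollary C

### The limit of the additive part

Apply Lemma 4 to $(X^\epsilon,H^\epsilon)$, with $H^\epsilon$ from (4) or (8). From every starting point it converges to a diffusion $(X,H)$. Denoting the extra coordinate by $r$, the limit generator is

$$\mathcal L=L+w^H\partial_r+\mathbf e\cdot\nabla_x\partial_r+\tfrac12\Pi|\vartheta|^2\,\partial_r^2,\qquad\mathbf e=\Pi(\Xi\vartheta).$$

We identify $\mathbf e$ and $w^H$ by conjugating with $e^{-r}$.

Let $\epsilon^{-2}L_0+\epsilon^{-1}\mathcal L_1+\mathcal L_2$ be the generator of $(X^\epsilon,H^\epsilon,Y^\epsilon)$. By (3), $\mathcal L=\Pi(\mathcal L_2+\mathcal L_1R\mathcal L_1)$. Under (B), identity (7) says that, for functions $u(x,y)$,

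$$e^r\mathcal L_1(e^{-r}u)=\tilde L_1^\dagger u,\qquad e^r\mathcal L_2(e^{-r}u)=(\tilde L_2^\dagger+\partial_t\log\rho)u .$$

The fast generator of the comparison system is $L_0^\dagger$. Its averaged generator is therefore

$$\tilde L=\Pi(\tilde L_2+\tilde L_1R^\dagger\tilde L_1)=:\tilde w\cdot\nabla+\tfrac12\tilde A:\nabla^2 .$$

Since $\Pi\partial_t\log\rho=0$, we obtain, for functions $u(x)$,

$$e^r\mathcal L(e^{-r}u)=\Pi(\tilde L_2^\dagger+\tilde L_1^\dagger R\tilde L_1^\dagger)u=\tilde L^*u.\tag{15}$$

No symmetry of $L_0$ has been used. Under (F), we have $e^r\mathcal L_i(e^{-r}u)=\tilde L_iu$, and the same argument gives $e^r\mathcal L(e^{-r}u)=\tilde Lu$.

On the other hand, direct computation gives

$$e^r\mathcal L(e^{-r}u)=\tfrac12A:\nabla^2u+(w-\mathbf e)\cdot\nabla u+\big(\tfrac12\Pi|\vartheta|^2-w^H\big)u .$$

Comparing coefficients yields $\tilde A=A$ and $w^H=\frac12\Pi|\vartheta|^2-\bar U$, with

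$$\begin{aligned}\mathbf e&=w-\tilde w,&\bar U&=0&&\text{under (F)},\\ \mathbf e&=w+\tilde w-\nabla\cdot A,&\bar U&=\tilde L^*1&&\text{under (B)}.\end{aligned}$$

Minimizing the quadratic that defines $\kappa$ gives $\kappa=\Pi|\vartheta|^2-\mathbf e^\top A^{-1}\mathbf e$. Put $\bar\theta=A^{-1/2}\mathbf e$. With independent Brownian motions $W^{(1)},W^{(2)}$, the limit can be realized as

$$dX=w\,dt+A^{1/2}dW^{(1)},\qquad H_t=H^{(1)}_t+\int_0^t\sqrt\kappa\,dW^{(2)}+\tfrac12K_t,$$

where

$$H^{(1)}_t=\int_0^t\bar\theta\cdot dW^{(1)}+\int_0^t\big(\tfrac12|\bar\theta|^2-\bar U\big)du .$$

The motion $W^{(2)}$ is independent of $(Z_{t_0},X)$. So $\int_0^t\sqrt\kappa\,dW^{(2)}$ may be replaced, in joint law, by $\beta(K_t)$.

Under (F), Girsanov's theorem gives $G^{(1)}=H^{(1)}$. This proves case 1.

### The boundary terms

Under (B), apply Lemma 5 to the averaged diffusions, with weight $1$, noise coefficient $A^{1/2}$ and $\theta=\bar\theta$. As in (9),

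$$G^{(1)}_t=\log p(X_0,0)-\log p(X_t,t)+H^{(1)}_t.\tag{16}$$

Theorem A(b) gives $\sup_{s\le t\le T}|\Lambda^\epsilon_t-\log p(X^\epsilon_t,t)|\to0$ in probability. In particular, the version (9) of $G^\epsilon$ is finite and continuous on $[s,T]$ with probability tending to one. Its definition on the remaining event does not affect the weak limit.

In case 2 this convergence includes $t=0$. In case 3, $\Lambda^\epsilon_0=J+\log p(X_0,0)$ is a fixed function of the starting point, and the convergence of $(X^\epsilon,H^\epsilon)$ holds conditionally on that point. In both cases, (9), (16) and the continuous mapping theorem prove Theorem B. ∎

### Proof of Corollary C

(a) Given $X$, the clock $K$ is deterministic and bounded. The martingale property and the Gaussian law follow. The vanishing criterion holds because $\kappa$ is continuous and nonnegative, and $p(\cdot,u)>0$ for $u>0$.

(b) We have $\mathbb Ee^{-G^{(1)}_t}=1$. Under (F) this follows from boundedness of $\bar\theta$. Under (B) it follows from (6), since $p(\cdot,0)>0$ and the averaged comparison process does not explode.

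Next, $\mathbb E[e^{-G^{(2)}_t}\mid Z_{t_0},X]=1$. In case 3, also $\mathbb E[e^{-J}\mid X]=\int\rho(X_0,y,0)\,dy=1$. Hence $\mathbb Ee^{-G_t}=1$.

Since $\mathbb Ee^{-G^\epsilon_t}\le1$, weak convergence and Fatou's lemma force $\mathbb Ee^{-G^\epsilon_t}\to1$. So $e^{-G^\epsilon_t}$ is uniformly integrable along every sequence $\epsilon\to0$. The same then holds for $e^{-\lambda G^\epsilon_t}\le1+e^{-G^\epsilon_t}$. Integrating out $\beta$ gives the stated formula.

(c) By (4) or (9), Lemma 4 and (14), $G^\epsilon_t$ is bounded in every $L^k$, uniformly in $\epsilon$. Weak convergence then implies convergence of moments. ∎

**Remark (the left column of (B) is needed).** Assume (A1)–(A4), with initial data as in case 2 or 3. Add $\sigma\theta_0$ and $\eta\theta_0$ to the right sides of the equations for $f+\tilde f$ and $c+\tilde c$, where $\theta_0$ is admissible. Lemma 5 then applies with $\theta+\epsilon^{-1}\theta_0$. The boundary terms in (9) are tight by Theorem A, and $\Pi\tilde L_0^\dagger1=0$. So Lemma 4 gives

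$$\epsilon^2G^\epsilon_t\Rightarrow\tfrac12\int_0^t\Pi|\theta_0|^2(X_u,u)\,du .$$

Thus $G^\epsilon_t$ is not tight unless $\theta_0\equiv0$ on $[0,t]$.

## 8. Proof of Corollary D

For (2), $\rho$ is the density of $N(0,\Theta I)$, and

$$\phi=(\gamma+\Omega)^{-1}y,\qquad\Xi=(\gamma+\Omega)^{-1}\eta,\qquad c^\dagger=-(\gamma-\Omega)y .$$

So (A1)–(A3) hold. Hörmander's theorem gives (A4).

After the velocity is flipped, the comparison system has $\tilde b=0$, $\tilde f=-y$, $\tilde g=-F$ and $\tilde c=c^\dagger$. Thus (B) holds with $\theta=0$, and

$$f^H=-F\cdot\nabla_y\log\rho-y\cdot\nabla_x\log\rho=\frac{(F-\nabla\Theta)\cdot y}{\Theta}-\frac{j}{2\Theta^2}.$$

Both $L_0$ and $L_0^\dagger$ preserve the polynomials in $y$ of degree at most $k$. Hence $L_0$ and $R$ preserve each Hermite chaos of $\rho$. The two terms of $f^H$ lie in the first and third chaos.

The functions $\Xi^\top v$ are exactly the functions $\eta^\top u$ with $u$ constant in $y$. The first-chaos contribution to $\vartheta$ is of this form. The third-chaos contribution is orthogonal to all such functions, because $\Pi\nabla_yRj=0$. Therefore

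$$\kappa=\frac{\Pi|\eta^\top\nabla_yRj|^2}{4\Theta^4}=\frac{\Pi(j\,Rj)}{2\Theta^4}.$$

This is positive exactly when $j\not\equiv0$, that is, when $\nabla\Theta\ne0$.

For scalar $\gamma$, put $j_v=(v\cdot y)(|y|^2-(n+2)\Theta)$. Direct differentiation gives $-L_0j_v=j_{(3\gamma I-\Omega)v}$. Gaussian moments give $\Pi(j_uj_v)=2(n+2)\Theta^3\,u\cdot v$. Taking $v=\nabla\Theta$ yields the last formula. ∎
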